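# A short self-contained proof that a shortest even hole can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong and Lu showed that a shortest even hole of an $n$-vertex graph can be found in $O(n^{31})$ time. Their proof, like the later $O(n^{23})$ improvement, rests on the structural analysis of Chudnovsky, Kawarabayashi and Seymour. We give a short proof from scratch, with running time $O(n^{29})$. One optional extra lemma lowers this to $O(n^{21})$.

## 1. Introduction

A *hole* is an induced cycle of length at least four. Conforti, Cornuéjols, Kapoor and Vušković [6] first showed that even holes can be detected in polynomial time. Chudnovsky, Kawarabayashi and Seymour [5] gave a direct $O(n^{31})$ algorithm. The fastest known detection algorithm, by Lai, Lu and Thorup [9], takes $O(n^9)$ time.

Cheong and Lu [2] proved that a *shortest* even hole can be found in $O(n^{31})$ time, and Chiu, Lai and Lu [3] improved this to $O(n^{23})$. These are the only proofs we know, and both take most of their structural work from [5]. In particular, [2] quotes the cleaning theorem [5, 4.5], which is the outcome of Sections 2–4 of that paper, and the exchange lemma [5, 5.1] for "shallow" shortcuts. It then proves a further lemma on gluing eight arbitrary shortest paths.

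We prove the following, which contains the theorem of [2], using no outside result except standard shortest-path algorithms.

**Theorem 1.** *There is a deterministic algorithm that, given an $n$-vertex graph, in $O(n^{29})$ time either outputs a shortest even hole or correctly reports that there is no even hole.*

**What is new.**

1. We make shortest paths unique by tie-breaking, and define a shortcut to be a short such path that does not follow the hole. The algorithm then recomputes exactly the paths used in the analysis, so no exchange lemma or gluing lemma is needed. The classification of shortcuts comes down to the triangle inequality (Lemma 6).
2. One parity computation eliminates all the shortcuts that remain (Lemma 5).
3. Major vertices are handled by two short direct arguments (Lemmas 2 and 3).

Section 6, which Theorem 1 does not need, improves the bound to $O(n^{21})$.

**What is borrowed.** The overall plan is that of [5]: remove major vertices, remove shortcuts, and rebuild the hole from shortest paths. Lemma 2 is a form of the gate lemma [5, 2.3], and our bridges play the role of the clear shortcuts of [5]. Lemmas 3 and 7 are weaker forms of a lemma of Chang and Lu [1], who combined it with Farber's bound on maximal cliques [8], as we do. Closing up two paths of different parity by a third is the "jewel" idea of [4], also used in [2, 5]. The idea of searching for a lightest hole under lexicographic tie-breaking is taken from Cook and Seymour [7].

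## 2. Conventions

Graphs are finite and simple. For a path $P$, its length (number of edges) is $|P|$, its interior is $P^*$, and its subpath between $a$ and $b$ is $P[a,b]$. We write $N[X]$ for the set of vertices that are in $X$ or have a neighbour in $X$. Two sets are *anticomplete* if they are disjoint and no edge joins them.

Give the $i$-th vertex of the input graph $G$ the weight $2^n+2^{i-1}$, for $1\le i\le n$. Distinct vertex sets have distinct weights, and a set with fewer vertices is lighter. The *geodesic* between two vertices of an induced subgraph $H$ is the lightest path of $H$ joining them. It is a shortest path, hence induced, hence determined by its vertex set, and so it is unique. Dijkstra's algorithm with $O(n)$-bit numbers finds all geodesics of $H$ in $O(n^4)$ time.

Even holes of length at most 18 will be found by brute force. So in the analysis, **$C$ is the lightest even hole of $G$, and its length $L$ is at least 20.** Then $C$ is a shortest even hole. We constantly use two facts.

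- Every induced cycle lighter than $C$ is odd. In particular, every shorter one is odd.
- There is no 4-hole, so the common neighbours of two nonadjacent vertices form a clique.

An *arc* is a path contained in $C$, possibly of length zero.

## 3. Major vertices

A vertex $x$ is *major* if it has three pairwise nonadjacent neighbours on $C$. Its neighbours cut $C$ into arcs called *$x$-sectors*. Each has length at most $L-4$, and so forms with $x$ an induced cycle shorter than $C$. Hence every sector is odd, and $x$ has an even number of neighbours on $C$.

An *$x$-span* is an arc that contains all neighbours of $x$ on $C$ and whose ends are both adjacent to $x$. Equivalently, it is the arc complementary to an $x$-sector. Spans are odd and have length at least 5.

Let $x,y$ be distinct nonadjacent major vertices. A *link* is a minimal arc containing a neighbour of $x$ and a neighbour of $y$. It contains exactly one neighbour of each, and a common neighbour is a link of length zero.

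> **(A)** Two anticomplete links have different parities.

Indeed, two such links $R,R'$ form with $x,y$ a hole of length $|R|+|R'|+4$. Each of $x,y$ has at least two neighbours on $C$ outside $R\cup R'$. If $C$ had only two vertices outside $R\cup R'$, they would be nonadjacent common neighbours of $x$ and $y$. So it has at least three. The hole is therefore shorter than $C$, and is odd.

> **(B)** Every $x$-span shares an edge with every $y$-span.

Otherwise the two arcs between the spans would be anticomplete links of even total length, contrary to (A).

**Lemma 2.** *Let $x,y$ be distinct nonadjacent major vertices. There are an $x$-span $X$ and a $y$-span $Y$ whose intersection is a single edge $e$, which is an end-edge of both. The edges of $C$ outside $X\cup Y$ form an odd link $Z$, and some end of $e$ is adjacent to both $x$ and $y$.*

*Proof.* We first show that some $x$-sector contains two nonadjacent neighbours of $y$. Suppose not. Three pairwise nonadjacent neighbours of $y$ then cut $C$ into three arcs, each with a neighbour of $x$ in its interior. So there are distinct vertices $z_1,\dots,z_6$ in cyclic order, adjacent alternately to $x$ and to $y$. Choose a link $R_i$ in the arc from $z_i$ to $z_{i+1}$, with indices modulo 6.

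By (A), $R_i$ and $R_{i+3}$ have different parities. Two of $R_1,R_3,R_5$ have the same parity, say $R_1$ and $R_3$. Then so do $R_4$ and $R_6$. By (A), $R_1$ and $R_3$ are not anticomplete, so $z_2z_3$ is an edge, $z_2\in R_1$ and $z_3\in R_3$. If $z_2$ or $z_3$ is adjacent to both $x$ and $y$, then $R_1$ or $R_3$ has length zero. Otherwise $R_1$ followed by $z_2z_3$ is a sector. Either way $R_1$ is even. The same argument for $R_4,R_6$ shows that $R_4$ is even, a contradiction.

So let $B$ be an $x$-sector containing two nonadjacent neighbours of $y$, and let $X=c_0c_1\cdots c_t$ be the complementary span. Let $b$ and $b'$ be the first and last neighbours of $y$ along $B$ from $c_0$ to $c_t$. The links $B[c_0,b]$ and $Z=B[b',c_t]$ are anticomplete, so they have different parities. Hence $B[b,b']$ is even. Since $y$-sectors are odd, $y$ has an odd number of neighbours in $B$, and therefore an odd number in $X^*$.

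The arc $c_2\cdots c_{t-2}$ contains a neighbour of $x$, because $x$ is major. It contains no link, by (A), as it is anticomplete to a link of each parity. So it contains no neighbour of $y$. Thus $y$ is adjacent to exactly one of $c_1,c_{t-1}$, say $c_1$ by symmetry.

Now $c_1$ followed by $B[c_0,b']$ is a $y$-span $Y$. As $|Z|=|B|-|Y|+1$ is odd, we have $b'\ne c_t$. So $X\cap Y$ is the edge $e=c_0c_1$. If neither end of $e$ were adjacent to both $x$ and $y$, then $e$ and $Z$ would be anticomplete odd links, contrary to (A). ∎

**Lemma 3.** *Either the major vertices form a clique, or there are three edges of $C$ such that every major vertex is adjacent to an end of one of them.*

*Proof.* Let $x,y$ be nonadjacent major vertices, with $X,Y,Z,e$ as in Lemma 2. Take the three end-edges of $X$ and $Y$, and suppose that a major vertex $z$ has no neighbour in any of them. Since $e$ contains a common neighbour of $x$ and $y$, the vertex $z$ is not adjacent to both $x$ and $y$. Say it is nonadjacent to $x$.

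Lemma 2 gives an $x$-span $X'$ and a $z$-span $W$ meeting in an edge $f$, which contains a common neighbour $c$ of $x$ and $z$. This vertex lies in $X$ but in neither end-edge of $X$. So $f$ is an edge of $X$ but not an end-edge, and hence $X'\ne X$. The sector complementary to $X'$ therefore lies in $X$, which gives $W\subseteq X$. The ends of $W$ are adjacent to $z$, so $W$ is vertex-disjoint from both end-edges of $X$. Thus $W$ is anticomplete to $Z$ and disjoint from $Y$.

By (B), $z$ is adjacent to $y$. Now the path $x\,c\,z\,y$ together with $Z$ forms a hole of even length $|Z|+5$. This is less than $L=|X|+|Y|+|Z|-1$, a contradiction. ∎

Call an induced subgraph of $G$ *clean* if it contains $C$ and no major vertex.

**Lemma 4.** *If $G$ has no 4-hole, one can list $O(n^{12})$ induced subgraphs in $O(n^{14})$ time so that, if $C$ exists, one of them is clean.*

*Proof.* First we build a family of $O(n^2)$ cliques such that every clique of $G$ lies in a member. Start with $\{\varnothing\}$ and insert the vertices one at a time. When $v$ is inserted:

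- add $v$ to every member all of whose vertices are adjacent to $v$;
- for each earlier non-neighbour $u$ of $v$, create a new member consisting of $v$ and the earlier common neighbours of $u$ and $v$.

The new members are cliques because there is no 4-hole. Let $K$ be a clique whose last vertex is $v$. By induction, $K\setminus\{v\}$ lies in a member $K'$ just before $v$ is inserted. Either $v$ is added to $K'$, or $K'$ contains a non-neighbour $u$ of $v$, and then the member created for $u$ contains $K$. The construction takes $O(n^4)$ time.

Now list the following graphs.

1. For each member $K$ and each $J\subseteq K$ with at most two vertices, the graph $G-(K\setminus J)$.
2. For each three paths of length 3, the graph obtained by deleting every vertex that lies on none of the paths and has a neighbour in the interior of one.

A clique contains at most two vertices of $C$. So if the major vertices form a clique, a graph of the first kind is clean. Otherwise take the three arcs of length 3 whose middle edges are given by Lemma 3. They give a clean graph of the second kind. ∎

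## 4. Bridges

Let $2\le p<L/4$. A *bridge of size $p$* is an induced path $S=s_1\cdots s_{p-1}$ of $G-V(C)$, together with two vertex-disjoint arcs $F,F'$ of length at most 2, its *feet*, such that:

- the edges between $S$ and $C$ are exactly those joining $s_1$ to every vertex of $F$ and $s_{p-1}$ to every vertex of $F'$;
- the two minimal arcs containing both feet, called the *sides*, have length at least $p+3$.

Replacing the interior of a side $D$ by $S$ turns $C$ into an induced cycle of length $L-|D|+p<L$. Hence

> **(C)** $|D|-p$ is odd for both sides $D$.

The lengths of the two sides add up to $L+|F|+|F'|$, so the two feet have the same parity. We call this parity the *type* of the bridge.

The *centre* of a path of length 0 or 2 consists of its middle vertex. The centre of a path of length 1 consists of both its vertices. The *shadow* of a bridge $S$ consists of $N[S]$ and all vertices adjacent to the whole centre of one of its feet.

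**Lemma 5.** *If $S$ and $T$ are bridges of the same type, then the path $T$ meets the shadow of $S$.*

*Proof.* Suppose not, and let $p,q$ be the sizes of $S,T$. Then $S$ and $T$ are anticomplete, and no foot of $T$ contains the centre of a foot of $S$. So two feet share at most one vertex, which is an end of both. From here on the argument is symmetric in $S$ and $T$.

Write $C$ as a concatenation of arcs $F_1R_1F_2R_2F_3R_3F_4R_4$, where the $F_i$ are the four feet. Put $D_i=F_iR_iF_{i+1}$ and $d_i=|D_i|$, with indices modulo 4. We claim that the indices can be rotated so that each of $R_2,R_4$ joins a foot of $S$ to a foot of $T$, and

$$d_1\ge3,\qquad d_3\ge 3,\qquad d_1+d_3-p-q\ \text{ is positive and even.}\tag{$*$}$$

If the feet of $S$ and $T$ do not alternate, let $F_1,F_2$ be the feet of $S$. Then $D_1$ is a side of $S$ and $D_3$ is a side of $T$, so $(*)$ follows from (C) and the definition of a bridge.

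Suppose the feet alternate. For every rotation, one of $D_1\cup D_2$ and $D_2\cup D_3$ is a side of $S$ and the other is a side of $T$. Their lengths are $d_1+d_2-|F_2|$ and $d_2+d_3-|F_3|$. Since $F_2$ and $F_3$ have the same parity, (C) shows that $d_1+d_3-p-q$ is even. There are two cases.

- Some $d_i$ is at most 2. Rotate so that it is $d_2$. Then $d_1$ and $d_3$ are at least $p+1$ and $q+1$ in some order.
- Every $d_i$ is at least 3. Since $\sum d_i\ge L$, we can rotate so that $d_1+d_3\ge L/2>p+q$.

This proves the claim.

Deleting $D_1^*$ and $D_3^*$ from $C$ leaves the anticomplete arcs $R_2$ and $R_4$. Feet have length at most 2 and $d_1,d_3\ge3$, so exactly one vertex of each foot survives, namely the corresponding end of $R_2$ or $R_4$. Hence $R_2,R_4,S,T$ form a hole of length $L-d_1-d_3+p+q$. By $(*)$ it is even and shorter than $C$, a contradiction. ∎

## 5. The algorithm

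For an induced subgraph $H$ of $G$, the procedure **Search**$(H)$ forms the following vertex sets and records those that induce an even hole. It skips any choice for which a required path does not exist.

- **(a)** For every cyclic sequence of five vertices, take the union of the five geodesics of $H$ between consecutive vertices.
- **(b)** For all vertices $u,v,u',v'$, let $P$ be the $uv$-geodesic and $R$ the $u'v'$-geodesic of $H$. Find a shortest $uv$-path $Q$ in $H-(N[P^*\cup R]\setminus\{u,v\})$, and take $V(Q)\cup V(R)$.

Once the geodesics are known, each choice costs $O(n^2)$ time, so Search takes $O(n^7)$ time. We say that it *succeeds* if it records a hole of length $L$.

**Lemma 6.** *If $H$ is clean, then either Search$(H)$ succeeds, or $H$ has a geodesic whose interior is a bridge and whose ends lie one in each foot.*

*Proof.* A *shortcut* is a geodesic of $H$ of length less than $L/4$ that has both ends on $C$ and is not an arc. If there is no shortcut, every arc of length less than $L/4$ is a geodesic. Since $\lceil L/5\rceil<L/4$, step (a) then records $C$.

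Otherwise choose a shortcut $P=u\,s_1\cdots s_{p-1}\,v$ with its length $p$ minimum and, subject to that, with $d=d_C(u,v)$ maximum. Then $2\le p\le d$. For all vertices $a,b$ of $C$, the choice of $P$ gives:

- **(i)** if $d_H(a,b)<p$, then the $ab$-geodesic is an arc, so $d_C(a,b)=d_H(a,b)$;
- **(ii)** if $d_H(a,b)\le p$, then $d_C(a,b)\le d$.

**Case 1: $d\le p+2$.** Let $A$ and $B$ be the two arcs between $u$ and $v$, with $|A|=d$.

Suppose that some $c\in B^*$ lies in $N[P^*]$. Then $c$ is within distance $p$ of both $u$ and $v$ in $H$. The arc from $u$ to $c$ through $v$ is longer than $d$, so (ii) gives $|B[u,c]|\le d$. Likewise $|B[c,v]|\le d$. As $L$ is even and exceeds $4p$,
$$4p+2\le L\le 3d\le 3p+6.$$
This forces $p\le4$ and $L\le18$, a contradiction.

So $P\cup B$ is a hole. It is lighter than $C$, because the geodesic $P$ is lighter than $A$. Hence it is odd, and so $d=p+1$. The arc $A^*$ has length $p-1$, so it is a geodesic by (i).

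Step (b) therefore considers $P$ together with $R=A^*$. The arc $B$ is available as a choice of $Q$, so the path found has $|Q|\le|B|$. Both $P\cup Q$ and $A\cup Q$ are holes. The first is shorter than $C$, so it is odd. The second is one edge longer, so it is even and has length at most $L$. Thus Search succeeds.

**Case 2: $d\ge p+3$.** We show that $P^*$ is a bridge. If some $s_i$ were on $C$, then (i) would give $d\le i+(p-i)=p$. If some $s_i$ with $2\le i\le p-2$ had a neighbour on $C$, then (i) would give $d\le(i+1)+(p-i+1)=p+2$. So $P^*$ is disjoint from $C$, and only its ends have neighbours on $C$.

Suppose $p\ge3$. By (i), the neighbours of $s_1$ on $C$ are pairwise at distance at most 2 on $C$, so they lie in an arc of length 2. They are consecutive, since there is no 4-hole. Thus they form an arc $F$ of length at most 2 containing $u$. Likewise the neighbours of $s_{p-1}$ form such an arc $F'$ containing $v$.

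Suppose $p=2$. The vertex $s_1$ is not major and $d\ge5$. So every neighbour of $s_1$ on $C$ is equal or adjacent to $u$ or $v$. For the same reason, $s_1$ is adjacent to at most one of the two neighbours of $u$ on $C$, and similarly for $v$. Its neighbours on $C$ therefore form two arcs $F\ni u$ and $F'\ni v$ of length at most 1.

In both cases $F$ and $F'$ are disjoint, since $d\ge5$. Every arc containing both has length at least $d\ge p+3$. ∎

A *trim* of an induced subgraph $H$ is the following operation. Choose two paths $W_1,W_2$ of $H$, both of length 2 (even type) or both of length 1 (odd type). Choose a geodesic $P$ of $H$ with one end in each. Then delete every vertex outside $W_1\cup W_2$ that lies in $N[P^*]$ or is adjacent to the whole centre of $W_1$ or of $W_2$. There are $O(n^6)$ trims of even type and $O(n^4)$ of odd type.

Suppose $P^*$ is a bridge as in Lemma 6. Take $W_1,W_2$ to be the arcs of length 1 or 2 that have the same centres as its feet. These arcs contain every vertex of $C$ in the shadow. So this trim, which has the same type as the bridge, keeps $C$ and deletes every other vertex of the shadow.

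**Algorithm.**

1. Test all sets of at most 18 vertices. If one induces an even hole, output a smallest such set and stop.
2. Compute the list of Lemma 4.
3. Run Search on every graph obtained from a listed graph by no trim, one trim, or two successive trims of different types.
4. Output a shortest recorded hole. If none was recorded, report that $G$ has no even hole.

*Proof of Theorem 1.* The running time is $O(n^{18}+n^{12}\cdot n^{6}\cdot n^{4}\cdot n^{7})=O(n^{29})$. Only even holes of $G$ are recorded. So it suffices to show that some Search succeeds when $C$ exists and $L\ge20$.

Suppose none does, and let $H_0$ be a clean graph on the list. Lemma 6 gives a bridge $S_0$ in $H_0$. The corresponding trim gives a clean graph $H_1$, in which Lemma 6 gives a bridge $S_1$. Since $S_1$ avoids the shadow of $S_0$, their types differ by Lemma 5. So the algorithm also searches the clean graph $H_2$ obtained from $H_1$ by the trim for $S_1$. Lemma 6 gives a bridge in $H_2$, and this bridge avoids both shadows. By Lemma 5 its type differs from those of both $S_0$ and $S_1$. But there are only two types. ∎

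## 6. Optional: a faster bound

**Lemma 7.** *In Lemma 2, every major vertex is adjacent to an end of $e$.*

Given this, one path suffices in place of three in Lemma 4, and the list has $O(n^4)$ members. **The algorithm then runs in $O(n^{4+6+4+7})=O(n^{21})$ time.**

*Proof.* Number $C$ so that $X=c_0\cdots c_t$ and $e=c_0c_1$. Let $e_x$ and $e_y$ be the other end-edges of $X$ and $Y$. Deleting $c_1$ from the $y$-sector that contains $e$ leaves an even link $E\subseteq Y^*$.

Suppose a major vertex $z$ has no neighbour in $e$. As in Lemma 3, we may assume that $z$ is nonadjacent to $x$. Let $X',W,f,Z',E'$ be the objects for the pair $x,z$ that correspond to $X,Y,e,Z,E$. The edge $f$ contains a common neighbour of $x$ and $z$, which must be one of $c_2,\dots,c_t$.

Suppose $X'\ne X$. The sector complementary to $X'$ is then $c_i\cdots c_j$ with $0\le i<j\le t$. The edge $f$ is $c_{i-1}c_i$ or $c_jc_{j+1}$, and it is the latter if $i\le1$. The span $W$ lies in this sector together with $f$, and its ends are not in $e$. So $W\subseteq c_2\cdots c_{j+1}$. By (B), $z$ is adjacent to $y$.

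- If $i\ge2$, put $(R,R')=(E,Z')$. These arcs use no edge of $W\cup e$.
- If $i\le1$, then $j\le t-2$ because $x$ is major. Put $(R,R')=(Z,E')$. These arcs use no edge of $Y\cup f$.

In both cases $R\cup\{y\}$ and $R'\cup\{z\}$ are disjoint, and $yz$ is the only edge between them. So $x,R,y,z,R'$ form a hole of even length $|R|+|R'|+5$. Since $R\cup R'$ misses at least six edges of $C$, this hole is shorter than $C$, a contradiction.

Hence $X'=X$ and $f=e_x$. Then $z$ is nonadjacent to $y$, since otherwise $y,c_1,\dots,c_{t-1},z$ form a hole of even length $t+1<L$. So the same argument applies with $x$ and $y$ exchanged.

It follows that $e_x$ contains a common neighbour of $x$ and $z$, that $e_y$ contains one of $y$ and $z$, and that all neighbours of $z$ on $C$ lie in $e_x\cup Z\cup e_y$. As $z$ is major, $|Z|>1$. So $e,e_x,e_y$ are pairwise anticomplete. The three common neighbours, one in each of these edges, form a 6-hole with $x,y,z$. This contradicts $L\ge20$. ∎
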